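\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cond}[1]{\textup{\textbf{(#1)}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the traffic flow density formulas for large transport networks}
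\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirsch, Jahnel, Keeler and Patterson expressed the local traffic flow density of a large random network as an integral along a ray, for both directed and radial navigations. We derive the two formulas, in mean and in probability, from one application of the bounded convergence theorem to averages over small balls. The original argument presupposes that traffic crosses the surface of observation exactly once. We state this proviso in a form that is necessary and sufficient for the formulas, and show by two examples that it does not follow from the other hypotheses. It holds automatically for directed navigations on Poisson point processes.
\end{abstract}

\maketitle

\section{Introduction and main results}

When all nodes of a spatial network emit traffic and relay it hop by hop, the load near a given location accumulates over long distances. Hirsch, Jahnel, Keeler and Patterson~\cite{HJKP} determined this load in the limit of a large domain: if routes are nearly straight, it is an integral of the generated traffic along a ray, divided by the local density of links. This note gives a short common proof of their two main results, which appear below as Theorems~\ref{thmDir} and~\ref{thmRad}. All statement numbers and comments concerning~\cite{HJKP} refer to its arXiv version.

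Routes are described by \emph{navigations} in the sense of Bordenave~\cite{Bor}, with the directed and radial spanning trees of Baccelli and Bordenave~\cite{BB} as standard examples. Continuum models of the load in dense networks appear in the engineering literature, for instance in~\cite{HV,TT}. For the two theorems themselves we know of no proof other than that in~\cite{HJKP}, and we compare the arguments in Section~\ref{secIdea}.

\subsection{Directed networks}
Let $D\subset\R^d$ be bounded, open and convex. Let $\lambda,\mu:D\to[0,\infty)$ be bounded and continuous, and set both to zero off $D$. For $s\ge1$, the \emph{nodes} form a simple point process $X^{(s)}$ in $sD$ with intensity function $\lambda^{(s)}=\lambda(\cdot/s)$, and a node at $y$ emits traffic at rate $\mu^{(s)}(y)=\mu(y/s)$. We fix two scales $g=g(s)$ and $h=h(s)$, which tend to infinity and are in $o(s)$. We write $o$ for the origin, $\pi_1$ for the first coordinate, $B_r(y)$ for the closed ball of radius $r$ around $y$, and $\nu_k$ for $k$-dimensional Hausdorff measure. The space of locally finite subsets of $\R^d$ is denoted by $\mathbf N$.

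\begin{definition}
A \emph{directed navigation} is a measurable map $\A:\R^d\times\mathbf N\to\R^d$ such that $\A(y,\varphi)\in\varphi$ and $\pi_1(\A(y,\varphi))\ge\pi_1(y)$ whenever $y\in\varphi$.
\end{definition}

A node $y$ has the \emph{successor} $\A(y)=\A(y,X^{(s)})$, the \emph{link} $[y,\A(y)]$ and the \emph{trajectory} $\Gamma(y)=\{y,\A(y),\A(\A(y)),\dots\}$. The links of the nodes in $\Gamma(y)$ form a polygonal path $\bar\Gamma(y)$. The \emph{traffic flow} at a node $X_i$ is
\[
\Delta(X_i)=\sum_{X_j:\,X_i\in\Gamma(X_j)}\mu^{(s)}(X_j).
\]
For $x\in D$, the flow is observed on the disc $I^{\sD}_s(x)=H^{\sD}_s(x)\cap B_g(sx)$ in the hyperplane $H^{\sD}_s(x)=\{y:\pi_1(y)=\pi_1(sx)\}$. Let $\Xi^{\sD}_s(x)$ be the set of nodes whose link meets $I^{\sD}_s(x)$.

Put $D_\e=\{y\in D:\dist(y,\partial D)\ge\e\}$, and let $Z^{\sD}_r(y)$ be the closed cylinder of radius $r$ with axis $y+\R e_1$. Let $E^{\sD}_{s,\e}$ be the event that no node in $sD_\e$ is a \emph{dead end}, that is, its own successor, and that $\bar\Gamma(y)\cap sD_\e\subset Z^{\sD}_h(y)$ for all nodes $y$. The link-density and sub-ballisticity conditions of~\cite{HJKP} are the following.
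\begin{enumerate}
\item[\cond{D1}] For each $x\in D$, the ratio $\E\#\Xi^{\sD}_s(x)/\nu_{d-1}(I^{\sD}_s(x))$ tends to some $\lambda_\A(x)\in(0,\infty)$.
\item[\cond{D2}] For each $\e>0$, the event $E^{\sD}_{s,\e}$ fails with probability $O(s^{-2d})$.
\end{enumerate}

These conditions leave a degenerate possibility open: traffic may circulate forever among nodes with the same first coordinate. Call a node in $Z^{\sD}_g(sx)$ \emph{trapped} if its trajectory ends in a cycle of two or more nodes strictly to the left of $H^{\sD}_s(x)$. Let $L^{\sD}_s(x)$ be the total rate of the trapped nodes, and consider the condition
\begin{enumerate}
\item[\cond{D0}] $\E L^{\sD}_s(x)\in o(sg^{d-1})$.
\end{enumerate}
The lower bound in~\cite[Lemma~7]{HJKP} takes the absence of trapped nodes for granted. They are indeed absent if every node other than a dead end has its successor strictly to its right, as in the directed spanning tree. They are also absent, for every navigation, if the nodes have distinct first coordinates, as in the Poisson case.

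\begin{theorem}[{cf.~\cite[Theorem~2]{HJKP}}]\label{thmDir}
Suppose that \cond{D1} and \cond{D2} hold, that $h\in o(g)$ and that $\E[(\#X^{(s)})^2]\in O(s^{2d})$. Fix $x\in D$.
\begin{enumerate}
\item The formula
\begin{equation}\label{eqDir}
\lim_{s\to\infty}\frac{\E\sum_{X_i\in\Xi^{\sD}_s(x)}\Delta(X_i)}{s\,\E\#\Xi^{\sD}_s(x)}
=\frac1{\lambda_\A(x)}\int_{-\infty}^0\lambda(x+re_1)\mu(x+re_1)\dd r
\end{equation}
holds if and only if \cond{D0} does.
\item Assume \cond{D0}, and let $X^{(s)}$ be Poisson or of the form $X\cap sD$ with $X$ stationary and ergodic. Then \eqref{eqDir} holds without the expectation in the numerator, as a limit in $L^1$ and hence in probability.
\end{enumerate}
\end{theorem}

In the ergodic case, \cite{HJKP} requires $\mu$ to be constant. That restriction is not needed here or in Theorem~\ref{thmRad}.

\subsection{Radial networks}
Now suppose that $o\in D$ and that all traffic is sent to $o$. We write $\hat y=y/|y|$.

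\begin{definition}
A \emph{radial navigation} is a measurable map $\A:\R^d\times\mathbf N\to\R^d$ that fixes $o$ and satisfies $\A(y,\varphi)\in\varphi\cup\{o\}$ and $|\A(y,\varphi)|<|y|$ whenever $y\in\varphi\setminus\{o\}$.
\end{definition}

For $x\in D\setminus\{o\}$, consider the sphere $H^{\sR}_s(x)=\partial B_{s|x|}(o)$, the cap $I^{\sR}_s(x)=H^{\sR}_s(x)\cap B_g(sx)$, and the set $\Xi^{\sR}_s(x)$ of nodes whose link meets this cap. Let $E^{\sR}_s$ be the event that for every node $y$ the trajectory $\Gamma(y)$, and hence also $\bar\Gamma(y)$, stays within distance $h$ of the line $\R y$.
\begin{enumerate}
\item[\cond{R1}] For each $x\in D\setminus\{o\}$, the ratio $\E\#\Xi^{\sR}_s(x)/\nu_{d-1}(I^{\sR}_s(x))$ tends to some $\lambda_\A(x)\in[0,\infty)$.
\item[\cond{R2}] The event $E^{\sR}_s$ fails with probability $O(s^{-2d})$.
\end{enumerate}

Cycles are now impossible, but a link with both ends outside the sphere may cut through it. The proof of~\cite[Lemma~9]{HJKP} presupposes that a trajectory contains at most one node of $\Xi^{\sR}_s(x)$, and none if it starts on the far side of the origin. Thus it presupposes that the surplus
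\[
L^{\sR}_s(x)=\sum_{X_j\in X^{(s)}}\mu^{(s)}(X_j)\Big(\#\big(\Gamma(X_j)\cap\Xi^{\sR}_s(x)\big)-\one\{\langle X_j,x\rangle>0\}\Big)^+
\]
vanishes. We use the weaker condition
\begin{enumerate}
\item[\cond{R0}] $\E L^{\sR}_s(x)\in o(sg^{d-1})$.
\end{enumerate}
A geometric criterion for it is given in Remark~\ref{remMono}.

\begin{theorem}[{cf.~\cite[Theorem~4]{HJKP}}]\label{thmRad}
Suppose that \cond{R1} and \cond{R2} hold, that $h\in o(g)$ and that $\E[(\#X^{(s)})^2]\in O(s^{2d})$. Fix $x\in D\setminus\{o\}$ with $\lambda_\A(x)>0$, so that the right-hand side below is defined.
\begin{enumerate}
\item The formula
\begin{equation}\label{eqRad}
\lim_{s\to\infty}\frac{\E\sum_{X_i\in\Xi^{\sR}_s(x)}\Delta(X_i)}{s\,\E\#\Xi^{\sR}_s(x)}
=\frac1{|x|^{d-1}\lambda_\A(x)}\int_{|x|}^\infty\lambda(r\hat x)\mu(r\hat x)r^{d-1}\dd r
\end{equation}
holds if and only if \cond{R0} does.
\item Assume \cond{R0}, and let $X^{(s)}$ be Poisson or of the form $X\cap sD$ with $X$ stationary and ergodic. Then \eqref{eqRad} holds without the expectation in the numerator, as a limit in $L^1$ and hence in probability.
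\end{enumerate}
\end{theorem}

\subsection{The role of (D0) and (R0)}
Since \cond{D0} and \cond{R0} are necessary, Theorems~\ref{thmDir} and~\ref{thmRad} cover every case in which the corresponding theorems of~\cite{HJKP} are true. Without these conditions, the proof shows that all the limits remain valid once $L^{\sD}_s(x)$ is added to the flow, or $L^{\sR}_s(x)$ is subtracted from it. The conditions cannot simply be omitted.

\begin{proposition}\label{propDir}
There is a directed navigation on a stationary ergodic point process in the plane that satisfies, with $\mu=1$, all hypotheses of Theorem~\ref{thmDir} except \cond{D0}, and for which \eqref{eqDir} fails both in mean and in probability.
\end{proposition}

\begin{proposition}\label{propRad}
There is a radial navigation on a homogeneous Poisson point process in the plane that satisfies, with $\mu=1$, all hypotheses of Theorem~\ref{thmRad} except \cond{R0}, and for which \eqref{eqRad} fails both in mean and in probability.
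\end{proposition}

The examples are given in Section~\ref{secEx}. They play no part in the proof of the theorems.

\subsection{Comparison with the original proof}\label{secIdea}
In~\cite{HJKP}, the nodes that contribute to the flow are enclosed between two tubes and, in a separate proof, between two cones. The tubes call for a second limit $\e\to0$ and an analysis of how they meet $\partial D$ and $\partial D_\e$. The cones are measured with the co-area formula. For the ergodic theorem, each of the four regions is then trimmed to a nested sequence of convex averaging windows.

We avoid these steps by writing the total rate of the contributing nodes exactly as the integral of its averages over balls of radius $h$. In suitable affine coordinates, almost every ball eventually contributes either all of its nodes or none, with high probability. Bounded convergence then gives both parts of both theorems. A law of large numbers is needed only for a single ball, namely the following standard form of the mean ergodic theorem~\cite[Theorem~12.2.IV]{DVJ}: if $X$ is a stationary ergodic point process with finite intensity $\lambda_0$, then
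\begin{equation}\label{eqErg}
\#(X\cap B_r(o))/\nu_d(B_r(o))\to\lambda_0\quad\text{in $L^1$ as $r\to\infty$.}
\end{equation}

Three elementary ingredients come from~\cite[Lemmas~7--9]{HJKP} and are proved again below: the exchange of sums in \eqref{eqCount}, the observation that a trajectory reaches the surface near the projection of its starting point, and the bound \eqref{eqBad}. Passing to local averages is itself a classical device, familiar for example from hydrodynamic limits~\cite{KL}.

\section{Proofs of Theorems~\ref{thmDir} and~\ref{thmRad}}

We treat both cases together, dropping $x$ and the superscripts from the notation. In the radial case, $E_{s,\e}$ means $E^{\sR}_s$ for every $\e$. Define a unit vector $v$, a width $w$ and the \emph{upstream} points as follows.
\[
\begin{array}{l|ccc}
 & v & w(t) & y\text{ is upstream if}\\ \hline
\text{directed} & -e_1 & 1 & \pi_1(y)\le\pi_1(sx)\\
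\text{radial} & \hat x & 1+t/|x| & |y|\ge s|x|
\end{array}
\]
For upstream $y$, let $p(y)$ be the nearest point of $H_s$. This is the orthogonal projection in the directed case and $s|x|\hat y$ in the radial case. In both cases,
\begin{equation}\label{eqProj}
y=s(x+\tau v)+w(\tau)\,(p(y)-sx),\qquad\text{where }\tau=|y-p(y)|/s\le|y-sx|/s.
\end{equation}

Let $M(A)$ be the total rate of the nodes in a set $A$. Define the \emph{catchment} $C_s$ as the set of nodes $y$ for which $\bar\Gamma(y)$ meets $I_s$, with the trapped nodes added in the directed case, and the nodes with $\langle y,x\rangle\le0$ removed in the radial case. All nodes of $C_s$ are upstream. Exchanging sums gives, almost surely,
\begin{equation}\label{eqCount}
\sum_{X_i\in\Xi_s}\Delta(X_i)=\sum_{X_j\in X^{(s)}}\mu^{(s)}(X_j)\,\#(\Gamma(X_j)\cap\Xi_s)=
\begin{cases}M(C_s)-L_s&\text{(directed)},\\ M(C_s)+L_s&\text{(radial)}.\end{cases}
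\end{equation}
In the radial case this is the definition of $L_s$. In the directed case, almost surely no node lies on the null set $H_s$, so each trajectory has at most one link meeting $H_s$.

The next lemma says that membership in $C_s$ can essentially be read off from $p(y)$.

\begin{lemma}\label{lemGeo}
Let $\e>0$ satisfy $x\in D_{2\e}$, and let $s$ be large. On $E_{s,\e}$, the following holds for every upstream node $y$.
\begin{enumerate}
\item If $y\in C_s$, then $|p(y)-sx|\le g+2h$.
\item If $|p(y)-sx|<g-2h$ and $y\in sD_{2\e}$, then $y\in C_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Directed case.} Let $g<\e s$. Then $I_s\subset sD_\e$, so $\bar\Gamma(y)$ can meet $I_s$ only within distance $h$ of $p(y)$. Since trapped nodes satisfy $|p(y)-sx|\le g$, this proves (i).

For (ii), let $Z$ be the part of $Z^{\sD}_h(y)$ with first coordinate in $[\pi_1(y),\pi_1(sx)]$. This compact set is within distance $g$ of the segment $[y,sx]\subset sD_{2\e}$, and so lies in the interior of $sD_\e$. Stop the path $\bar\Gamma(y)$ when it reaches $H_s$, if it does. Any point of the stopped path that lies in $sD_\e$ lies in $Z$. By connectedness the stopped path never leaves $Z$, and so it meets no dead end. As there are finitely many nodes, either $y$ is trapped or the path reaches $Z\cap H_s\subset I_s$.

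\textbf{Radial case.} Let $g+2h<s|x|$. A point $z\in\bar\Gamma(y)\cap H_s$ is within distance $h$ of $\R y$, so $s|x|-h\le|\langle z,\hat y\rangle|\le s|x|$. Hence $z$ is within distance $2h$ of $\pm p(y)$, the sign being that of $\langle z,y\rangle$. If $z\in I_s$ and $\langle y,x\rangle>0$, the sign is positive because $|{-p(y)}-sx|>s|x|$. This proves (i).

The path $\bar\Gamma(y)$ ends at $o$, so it has a first point $z$ on $H_s$. Until then it stays outside $B_h(o)$ and therefore cannot meet the hyperplane $y^\perp$. Thus $|z-p(y)|\le2h$. Under the hypothesis of (ii) we get $z\in I_s$, and $\langle y,x\rangle>0$ since $|p(y)-sx|<s|x|$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmDir} and~\ref{thmRad}]
Put $f=\lambda\mu$ and $S=\int_0^\infty f(x+tv)w(t)^{d-1}\dd t$, and let $\kappa$ be the volume of the unit ball in $\R^{d-1}$. The right-hand sides of \eqref{eqDir} and \eqref{eqRad} equal $S/\lambda_\A(x)$. Since $\nu_{d-1}(I_s)\sim\kappa g^{d-1}$, the link-density condition gives $\E\#\Xi_s\sim\lambda_\A(x)\kappa g^{d-1}$. In view of \eqref{eqCount} and $L_s\ge0$, it therefore suffices to show that
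\begin{equation}\label{eqGoal}
M(C_s)/(sg^{d-1})\to\kappa S
\end{equation}
in expectation, and in $L^1$ in the Poisson and ergodic cases. For each fixed $\e>0$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eqBad}
\E\big[\one_{E_{s,\e}^c}M(sD)\big]\le\sup\mu\cdot\big(\P(E_{s,\e}^c)\,\E[(\#X^{(s)})^2]\big)^{1/2}\in O(1).
\end{equation}

\textbf{Local averages.} Fix $\e_0>0$ with $x\in D_{2\e_0}$. For $(t,u)\in\R\times v^\perp$, put
\[
B=B_h\big(s(x+tv)+gu\big)\qquad\text{and}\qquad\rho_s(t,u)=\one_{E_{s,\e_0}}\frac{M(C_s\cap B)}{\nu_d(B)}.
\]
A given node lies in $B$ for a set of pairs $(t,u)$ of measure $\nu_d(B)/(sg^{d-1})$. Hence
\begin{equation}\label{eqAvg}
\one_{E_{s,\e_0}}\frac{M(C_s)}{sg^{d-1}}=\int_\R\int_{v^\perp}\rho_s(t,u)\dd u\dd t.
\end{equation}

\textbf{Domination.} Campbell's formula $\E M(B)=\int_Bf(y/s)\dd y$ gives $\E\rho_s\le\sup f$. If $s$ is large and $\rho_s(t,u)\ne0$, then Lemma~\ref{lemGeo}(i) and \eqref{eqProj}, applied to a node of $C_s\cap B$, give
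\[
|s(t-\tau)v+gu|\le Kg\quad\text{for some }\tau\in[0,\diam D],
\]
where $K$ depends only on $D$ and $x$. So $|u|\le K$ and $|t-\tau|\le Kg/s$. Consequently, for large $s$ the functions $\rho_s$ vanish outside one bounded set, and for fixed $t<0$ we eventually have $\rho_s(t,u)=0$.

\textbf{Pointwise limit.} Fix $(t,u)$ with $t>0$. For large $s$ the ball $B$ is upstream, and uniformly in $y\in B$,
\[
y/s=x+tv+(g/s)(u+o(1))\qquad\text{and}\qquad p(y)-sx=g\big(u/w(t)+o(1)\big).
\]
The second relation is immediate in the directed case. In the radial case it holds because $z\mapsto|x|\hat z$ has derivative $u/w(t)$ at $x+tv$ in the direction $u\perp v$. It follows that $\rho_s(t,u)=0$ for large $s$ if $|u|>w(t)$, by Lemma~\ref{lemGeo}(i). The same is true if $x+tv\notin\overline D$, since then $B$ misses $sD$.

Now let $|u|<w(t)$ and $x+tv\in D$. Choose $\e\le\e_0$ such that $B\subset sD_{2\e}$ for large $s$. By Lemma~\ref{lemGeo}(ii), on $E_{s,\e}\subset E_{s,\e_0}$ all nodes in $B$ belong to $C_s$. So \eqref{eqBad} gives
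\[
\E\big|\rho_s(t,u)-M(B)/\nu_d(B)\big|\in O(h^{-d}).
\]
On $B$, the functions $\lambda^{(s)}$ and $\mu^{(s)}$ tend uniformly to $\lambda(x+tv)$ and $\mu(x+tv)$. Hence $\E\rho_s(t,u)\to f(x+tv)$. Moreover, $\#(X^{(s)}\cap B)/\nu_d(B)\to\lambda(x+tv)$ in $L^1$ in the Poisson case, where the variance is $O(h^{-d})$, and in the ergodic case, by stationarity and \eqref{eqErg}. In these cases $\rho_s(t,u)\to f(x+tv)$ in $L^1$.

\textbf{Conclusion.} By convexity, $x+tv\in\partial D$ for only one $t>0$, so the pairs $(t,u)$ not yet considered form a null set. With
\[
\rho(t,u)=f(x+tv)\,\one\{t>0,\ |u|<w(t)\},
\]
we have shown that almost everywhere $\E\rho_s\to\rho$, and $\E|\rho_s-\rho|\to0$ in the Poisson and ergodic cases. By bounded convergence, both limits may be integrated over $(t,u)$. Since $\rho$ has integral $\kappa S$, the claim \eqref{eqGoal} follows from \eqref{eqAvg} and \eqref{eqBad}.
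\end{proof}

\begin{remark}\label{remMono}
In Theorem~\ref{thmRad}, condition \cond{R0} is automatic if the distance to $o$ decreases along every link. Indeed, almost surely each path $\bar\Gamma(y)$ then meets $H_s$ in at most one point and with at most one link, so $L_s\le M(sD)$. On $E^{\sR}_s$ that point is within distance $2h$ of $p(y)$, by the proof of Lemma~\ref{lemGeo}, so $L_s=0$ for large $s$. Now \eqref{eqBad} gives $\E L_s\in O(1)$.
\end{remark}

\section{Proofs of Propositions~\ref{propDir} and~\ref{propRad}}\label{secEx}

In both examples $d=2$, $h=s^{2/3}$, $g=s^{3/4}$, and $\mu=1$ on $D$. The moment condition on $\#X^{(s)}$ is evident in each. In the first example, two out of every three rows of a lattice exchange their traffic forever.

\begin{proof}[Proof of Proposition~\ref{propDir}]
Let $D=(-1,1)^2$ and $X=\Z^2+U$ with $U$ uniform on $[0,1)^2$. This process is stationary and ergodic with intensity $1$. Let the successor of $y=(y_1,y_2)$ be $y+e_1$, $y+e_2$ or $y-e_2$ according as $\lfloor y_2\rfloor\equiv0$, $1$ or $2$ modulo $3$. If that point is not a node, let $y$ be a dead end.

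Dead ends occur only within distance $1$ of $\partial(sD)$, and trajectories deviate vertically by at most $1$. So \cond{D2} holds. For every $x\in D$ we have $\#\Xi_s=2g/3+O(1)$ almost surely, so \cond{D1} holds with $\lambda_\A=1/3$. For $x=o$, every node of $\Xi_s$ has flow $s+O(1)$. The quotient in \eqref{eqDir} thus tends to $1$, with or without the expectation in the numerator, whereas the right-hand side is $3$.
\end{proof}

In the second example, trajectories zigzag inside narrow sectors and cut through a given circle many times.

\begin{proof}[Proof of Proposition~\ref{propRad}]
Let $D$ be the open unit disc and let $X^{(s)}$ be Poisson with intensity $1/\pi$ on $sD$, so that $N=\#X^{(s)}$ has mean $s^2$. Cut the plane into $n=\lceil N^{1/4}\rceil$ equal sectors with apex $o$. Let the successor of a node be the node of next smaller modulus in its sector, or $o$ if there is none. Ties have probability zero and are broken lexicographically. This rule depends only on the configuration, so it is a radial navigation.

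The event $|N-s^2|>s^{3/2}$ has probability exponentially small in $s$, and contributes $o(1)$ to $\E\#\Xi_s$. We therefore condition on a value of $N$ with $|N-s^2|\le s^{3/2}$; all estimates below are uniform in this value. The nodes are then independent and uniform in $sD$, and $n\sim\sqrt s$. Each $\Gamma(y)$ stays within distance $2\pi s/n\le h$ of $\R y$ for large $s$, which gives \cond{R2}.

\textbf{Link density.} Fix $x\in D\setminus\{o\}$ and a sector, and put $R=s|x|$. Call a link $[a,b]$ \emph{outer} if $|a|>|b|>R$. Almost surely, at most one other link of the sector meets $H_s$. Suppose that an outer link subtends the angle $2\theta$ at $o$. Projecting onto the bisector of this angle shows that the distance of the link from $o$ lies between $|b|\cos\theta$ and $|a|\cos\theta$. So the link meets $H_s$ if $|a|\le R/\cos\theta$, and only if $|b|\le R/\cos\theta$.

Given the moduli of the nodes in the sector, each $\theta$ has the law of $\Theta=\pi|V-V'|/n$, with $V,V'$ independent and uniform on $[0,1]$. Every node of the sector with modulus above $R$, with at most one exception, starts exactly one outer link, and likewise for endpoints. Let $Y$ be uniform in $sD$ and independent of $\Theta$. The expected number of links of the sector that meet $H_s$ is then
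\[
\frac Nn\,\P\Big(R<|Y|\le\frac R{\cos\Theta}\Big)+O(1)=\frac Nn|x|^2\,\E\tan^2\Theta+O(1)\sim\frac{\pi^2|x|^2n}6,
\]
because $\E(V-V')^2=1/6$ and $N\sim n^4$. The arc $I_s$ meets $m=n\nu_1(I_s)/(2\pi R)+O(1)$ sectors, a number of order $s^{1/4}$, and traverses all but at most two of them completely. Hence \cond{R1} holds with $\lambda_\A(x)=\pi|x|/12$.

\textbf{Traffic flow.} By the above, the successor of any node in $\Xi_s$ has modulus at most $R'=R/\cos(\pi/n)=R+O(1)$. So $\#\Xi_s$ is at most $m$ plus the number of nodes in those $m$ sectors with modulus in $[R,R']$. The latter number is binomial with mean $O(g)$. Thus $\E[(\#\Xi_s)^2]\in O(g^2)$, while $\E\#\Xi_s$ is of order $g$. By the Paley--Zygmund inequality, $\P(\#\Xi_s\ge cg)\ge c$ for some $c>0$ and all large $s$.

Each node in $\Xi_s$ relays the traffic of all nodes of its sector with modulus above $R'$. Their number is binomial with mean asymptotic to $(1-|x|^2)s^{3/2}$. By Chebyshev's inequality, it exceeds half its mean in all $n$ sectors with probability $1-O(1/s)$. So, for some $c'>0$ and with probability bounded away from zero,
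\[
\frac{\sum_{X_i\in\Xi_s}\Delta(X_i)}{s\,\E\#\Xi_s}\ge c'\sqrt s.
\]
The right-hand side of \eqref{eqRad} is finite, so the formula fails in mean and in probability.
\end{proof}

\end{document}
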